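\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}[thm]

\theoremstyle{definition}
\newtheorem{assm}[thm]{Assumption}
\newtheorem{construction}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Inc}{Inc}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}

\title{Invariant chains and monomorphic decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

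\subjclass[2020]{Primary 05C75; Secondary 03C13, 05C65, 05D10, 05E18}
\keywords{$\Inc$-invariant chain, relational structure, monomorphic decomposition, finite basis, indiscernible set, hereditary class}

\begin{document}

\begin{abstract}
We prove the conjecture of Oudrar and Pouzet that, in every finite signature, the relational structures with no finite monomorphic decomposition have a finite basis under embeddability. The basis consists of limits of chains of finite structures that are invariant under the monoid of increasing maps. The main step is a threshold theorem for structures of arity at most $r$: every sufficiently large class of points that no set of at most $13r$ further points can distinguish is a monomorphic component, and is chainable over its complement. The linear dependence on $r$ is optimal. It follows that there are only finitely many minimal hereditary classes with unboundedly many monomorphic components, and that boundedness is decidable for classes given by finitely many forbidden substructures.
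\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a relational structure on a set $V$, and let $R[U]$ denote its restriction to $U\subseteq V$. A set $P\subseteq V$ is a \emph{monomorphic part} if, for finite $U$, the isomorphism type of $R[U]$ depends only on $U\setminus P$ and $|U\cap P|$. A \emph{monomorphic decomposition} is a partition of $V$ into such parts, and the maximal parts are the \emph{monomorphic components} of $R$. These notions were introduced by Pouzet and Thi\'ery \cite{PT13}, building on the work of Fra\"iss\'e and Frasnay on monomorphic relations \cite{Fr00,Fy65}. They are basic to the study of the profile of $R$, the function that counts its $n$-element restrictions up to isomorphism; see \cite{Po06}. A structure with a finite monomorphic decomposition has an eventually quasi-polynomial profile \cite{PT13}. A tournament, or an ordered structure of finite signature, without one has a profile of at least exponential growth \cite{BP10,OP23}.

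The last two results are proved by finding the obstructions to a finite decomposition. A \emph{basis} of a class of structures is a set of members, none embeddable in another, such that every member of the class contains a copy of one of them. Let $\Sc_\mu$ be the class of structures of signature $\mu$ with no finite monomorphic decomposition. Oudrar and Pouzet \cite[Section~1]{OP23} made the following conjecture; see also \cite{OP14}.

\begin{conj}\label{conj:main}
For every finite signature $\mu$, the class $\Sc_\mu$ has a finite basis.
\end{conj}

Finite bases are known for several subclasses. There is one with ten members for graphs \cite{OP23} and one with twelve members for tournaments \cite{BP10}. Oudrar \cite{Ou19} treated ordered binary structures, and Oudrar and Pouzet \cite{OP23} treated all ordered structures, that is, structures having a linear order among their relations. Their method rests on a local description of the components. Write $x\simeq_{\le k}y$ if
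\[
R[W\cup\{x\}]\cong R[W\cup\{y\}]
\quad\text{for all }W\subseteq V\setminus\{x,y\}\text{ with }|W|\le k.
\]
Two points lie in the same component exactly when this holds for all $k$. For ordered structures a single $k$ suffices \cite{OP23}. The same is true for binary structures, where it comes from the reconstruction theorem of Lopez \cite{Lo78}; see \cite{OP14,OP23}. But reconstruction fails for ternary relations \cite{Po79}, and in general no single $k$ suffices (Remark~\ref{rem:small}). Ternary structures are singled out in \cite{OP23} as the source of the difficulty.

Our language of invariant chains comes from the work of Hoang, Koley and Le \cite{HKL} on chains of graphs that are invariant under the monoid $\Inc$ of strictly increasing maps of the positive integers. Such a chain is eventually determined by one member, and consecutive members become isomorphic once a long interval is deleted from each \cite[Proposition~3.20]{HKL}. Questions about the whole chain are thereby reduced to the two ends of the interval. A similar reduction holds for relational structures. Call a linearly ordered set $P\subseteq V$ a \emph{segment} if every increasing partial map of $P$, extended by the identity outside $P$, is a local isomorphism of $R$. A long segment generates an invariant chain. By comparing two consecutive members of that chain, we show that the segment can be prolonged at one of its ends until it fills its $\simeq_{\le k}$-class.

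This leads to our first main result, which says that a single $k$ does suffice outside the small classes.

\begin{thm}[Theorem~\ref{thm:threshold}]
For every $r\ge2$ there is an integer $N(r)$ with the following property. In any relational structure of arity at most $r$, every class of $\simeq_{\le13r}$ with at least $N(r)$ elements is a monomorphic component, and it is a segment for a suitable linear order.
\end{thm}

The structure may be finite or infinite, and it may have any number of relations. The bound $13r$ cannot be replaced by $r-2$ (Example~\ref{ex:matching}). When the class is the whole domain, the statement is Frasnay's theorem on monomorphic relations \cite{Fy65}, for which the exact threshold is known \cite{Fy90}. That theorem does not apply directly to a proper class, because the isomorphisms in the definition of $\simeq_{\le k}$ may move the points outside the class. Pouzet and Thi\'ery \cite[Theorem~2.25]{PT13} proved that every infinite component is a segment. Our proof uses neither of these results.

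The second main result settles Conjecture~\ref{conj:main}. The chains in it consist of structures on the sets $F\sqcup(L\times[n])$, where $F$ and $L$ are finite; see Definition~\ref{def:chain}.

\begin{thm}[Theorem~\ref{thm:basis}]
Let $\mu$ be a finite signature of arity at most $r$, where $r\ge2$. Then $\Sc_\mu$ has a finite basis. It can be chosen to consist of limits of $\Inc$-invariant chains with $|F|+|L|\le13r+1$.
\end{thm}

Since the threshold theorem covers finite structures, there is also a version for hereditary classes.

\begin{thm}[Theorem~\ref{thm:hereditary}]
Fix a finite signature, and call a hereditary class of finite structures unbounded if its members have arbitrarily many monomorphic components. Then:
\begin{enumerate}
\item There are finitely many minimal unbounded classes, and every unbounded class contains one of them.
\item It is decidable whether a class given by finitely many forbidden substructures is unbounded.
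\end{enumerate}
\end{thm}

Section~\ref{sec:pre} fixes terminology and records elementary facts about segments. Invariant chains and the deletion principle appear in Section~\ref{sec:chains}. We prove the threshold theorem for classes containing a long segment in Section~\ref{sec:long}, and in general in Section~\ref{sec:components}. Finite bases and hereditary classes are the subjects of Sections~\ref{sec:bases} and~\ref{sec:hereditary}. Two technical statements from Section~\ref{sec:chains} are proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

Our general reference for relational structures is \cite{Fr00}. We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. An integer $r\ge2$ is fixed for the rest of the paper.

\subsection{Relational structures}

A \emph{structure} $R$ consists of a set $V$ and a family of relations on $V$, \emph{each of arity at most $r$}. The family of arities is the \emph{signature}. It need not be finite unless we say so. For $D\subseteq V$, put $R\setminus D=R[V\setminus D]$. An \emph{embedding} is an isomorphism onto a restriction, and a \emph{local isomorphism} of $R$ is an isomorphism between two restrictions of $R$. We refer to the following fact as \emph{locality}: an injective partial map of $V$ is a local isomorphism as soon as its restrictions to sets of at most $r$ elements are.

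Let $A\subseteq V$, and let $\bar u,\bar v$ be tuples of the same length, each with distinct entries in $V\setminus A$. We write
\[
\bar u\equiv_A\bar v
\]
if the map $u_i\mapsto v_i$, extended by the identity on $A$, is a local isomorphism. This is an equivalence relation. Tuples compared in this way are always understood to have distinct entries, and we sometimes identify a tuple with the set of its entries.

\subsection{Monomorphic decompositions}

Write $x\simeq y$ if $x\simeq_{\le k}y$ for all $k$. Note that $x\simeq_{\le k}y$ remains true when we pass to a restriction containing $x$ and $y$, or discard some of the relations. The next lemma is due to Oudrar and Pouzet \cite{OP23}; we recall the short argument.

\begin{lem}\label{lem:equivalence}
The relations $\simeq_{\le k}$ and $\simeq$ are equivalence relations. A set is a monomorphic part if and only if its elements are pairwise $\simeq$-equivalent. Hence the classes of $\simeq$ are the monomorphic components.
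\end{lem}

\begin{proof}
Let $x,y,z$ be distinct with $x\simeq_{\le k}y\simeq_{\le k}z$, and let $W\subseteq V\setminus\{x,z\}$ have at most $k$ elements. If $y\notin W$, then $R[W\cup\{x\}]\cong R[W\cup\{y\}]\cong R[W\cup\{z\}]$. If $W=W'\sqcup\{y\}$, then
\[
R[W'\cup\{x,y\}]\cong R[W'\cup\{x,z\}]\cong R[W'\cup\{y,z\}].
\]
This proves transitivity. The elements of a monomorphic part are equivalent by definition. Conversely, two finite sets of equal size that agree outside $P$ are connected by a sequence of exchanges of one element of $P$ for another.
\end{proof}

Let $c(R)$ be the number of components of $R$, and let $c_k(R)$ be the number of classes of $\simeq_{\le k}$. Thus $c_k(R)\le c(R)$, and $R$ has a finite monomorphic decomposition if and only if $c(R)$ is finite.

\subsection{Segments}

An \emph{ordered set} will always mean a linearly ordered set, and its subsets carry the induced order. An \emph{interval} is a convex subset. For disjoint ordered sets $P$ and $Q$, we denote by $P+Q$ their union with $P$ placed before $Q$. We abbreviate $P+\{x\}$ to $P+x$.

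\begin{defn}
Let $P\subseteq V$ be an ordered set and let $A\subseteq V\setminus P$.
\begin{enumerate}
\item $P$ is \emph{indiscernible over $A$} if $\bar u\equiv_A\bar v$ for all increasing tuples $\bar u,\bar v$ of equal length in $P$.
\item $P$ is \emph{symmetric over $A$} if this holds for all tuples of equal length in $P$, increasing or not.
\item $P$ is a \emph{segment} of $R$ if it is indiscernible over $V\setminus P$.
\end{enumerate}
\end{defn}

By locality, it is enough to consider tuples of length at most $r$. In the terminology of \cite{Fr00,OP23}, a set $P$ can be ordered as a segment exactly when $R$ is $(V\setminus P)$-chainable.

Suppose that $P$ is indiscernible over $A$ and $|P|\ge r$. A pair $(p,q)$ of nonnegative integers with $p+q\le r-2$ is a \emph{test} for $P$ over $A$ if
\[
(\bar a,y,z,\bar b)\not\equiv_A(\bar a,z,y,\bar b)
\]
for some increasing tuple $(\bar a,y,z,\bar b)$ in $P$ with $|\bar a|=p$ and $|\bar b|=q$. By indiscernibility, this then holds for every such tuple. It can be rewritten as $(y,z)\not\equiv_{A\cup\bar a\cup\bar b}(z,y)$.

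\begin{lem}\label{lem:basic}
Let $P\subseteq V$ be an ordered set and let $A\subseteq V\setminus P$.
\begin{enumerate}
\item If $P$ is a segment of $R$, then so are its reverse and each of its intervals. Moreover, $P\cap U$ is a segment of $R[U]$ for every $U\subseteq V$.
\item Every segment is a monomorphic part, and so lies in one class of $\simeq_{\le k}$ for each $k$.
\item If $P$ is indiscernible over $A$ and some $Z\subseteq P$ with $|Z|\ge r$ is symmetric over $A$, then $P$ is symmetric over $A$.
\item If $|P|\ge r$ and $P$ is indiscernible but not symmetric over $A$, then there is a test for $P$ over $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) An increasing partial map of an interval stays increasing when it is extended by the identity on the rest of $P$. The other two assertions follow from the definition.

(ii) If finite sets $U,U'$ have equal size and agree outside the segment $P$, then the increasing bijection $U\cap P\to U'\cap P$ extends by the identity to an isomorphism $R[U]\to R[U']$.

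(iii) An increasing partial map carries any tuple of length at most $r$ in $P$ to a $\equiv_A$-equivalent tuple in $Z$.

(iv) Let $\bar u$ be an increasing tuple of length $j\le r$ in $P$. The permutations of its entries that preserve its $\equiv_A$-class form a group. As $P$ is not symmetric over $A$, this group is a proper subgroup of the symmetric group for some $j\le r$. It then omits a transposition of two adjacent positions.
\end{proof}

We will use part (i) without further mention.

\section{Invariant chains of structures}\label{sec:chains}

This section sets up invariant chains for relational structures and the three tools for handling segments on which the later proofs depend.

\subsection{Invariant chains}

Given finite sets $F$ and $L$, a partial injection $\pi$ of $\N$ induces a partial map of $F\sqcup(L\times\N)$ that fixes $F$ pointwise and sends $(\ell,t)$ to $(\ell,\pi(t))$.

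\begin{defn}\label{def:chain}
Let $M_\infty$ be a structure on $F\sqcup(L\times\N)$ such that every $\pi\in\Inc$ induces an embedding of $M_\infty$ into itself. The sequence $\Mc=(M_n)_{n\ge1}$ given by
\[
M_n=M_\infty[F\sqcup(L\times[n])]
\]
is an \emph{$\Inc$-invariant chain of structures} with \emph{core} $F$, \emph{fiber} $L$, and \emph{limit} $M_\infty$.
\end{defn}

In \cite{HKL}, increasing maps need only preserve edges, whereas here they preserve the relations and their complements. The limits are almost multichainable structures in the sense of Pouzet \cite{Po06}, and the following lemma is standard in that theory.

\begin{lem}\label{lem:chains}
Let $F$ and $L$ be finite sets.
\begin{enumerate}
\item A structure on $F\sqcup(L\times[r])$ is the $r$-th member of an $\Inc$-invariant chain if and only if every increasing partial map of $[r]$ induces a local isomorphism. The chain is then unique.
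\item Let $M$ be a structure of finite signature on $F\sqcup(L\times\N)$. There is an infinite $T\subseteq\N$ such that $M[F\sqcup(L\times T)]$, with $T$ renumbered increasingly, is the limit of an $\Inc$-invariant chain.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every $j$-element subset of $\N$ is the image of $[j]$ under an element of $\Inc$. Hence, in the limit of a chain, all finite increasing partial maps induce local isomorphisms. The arguments of a relation involve at most $r$ elements of $\N$, and these can be moved increasingly into $[r]$. So $M_r$ determines $M_\infty$. Conversely, under the stated condition this rule does not depend on the chosen move, and it defines the limit of a chain.

(ii) Color each $r$-element subset of $\N$ by the structure it induces on $F\sqcup(L\times[r])$. There are finitely many colors, and any infinite homogeneous set given by Ramsey's theorem will do.
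\end{proof}

\subsection{Deleting part of a segment}

Chains with a one-point fiber arise from segments.

\begin{construction}\label{cons:chain}
Let $P$ be a segment of a finite structure $R$, with $m=|P|\ge r$. Identify $P$ with $[m]$ and put $E=V\setminus P$. By Lemma~\ref{lem:chains}(i), there is a unique $\Inc$-invariant chain $(R_n)_{n\ge1}$ on the sets $E\sqcup[n]$ with $R_m=R$. For $S\subseteq E$, we write
\[
R_n(S)=R_n[S\sqcup[n]].
\]
\end{construction}

The next statement is our counterpart of \cite[Proposition~3.20]{HKL}. It shows in particular that the ways of prolonging the segment $[n]$ of $R_n(S)$ at its ends are the same for all $n\ge r$.

\begin{prop}\label{prop:deletion}
Let $P$ be a segment of $R$, let $C\subseteq P$ satisfy $|C|\ge r$, and let $J^-,J^+$ be disjoint ordered subsets of $V\setminus P$. Then $J^-+P+J^+$ is a segment of $R$ if and only if $J^-+C+J^+$ is a segment of $R\setminus(P\setminus C)$.
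\end{prop}

\begin{proof}
Necessity follows by restriction. For sufficiency, put $T=V\setminus(J^-\cup P\cup J^+)$, and let $\bar u$ be an increasing tuple of length at most $r$ in $J^-+P+J^+$. Replace its entries in $P$ by an increasing tuple in $C$, and call the result $\bar u'$. Since $P$ is indiscernible over $T\cup J^-\cup J^+$, we have $\bar u\equiv_T\bar u'$. The tuple $\bar u'$ is increasing in $J^-+C+J^+$, so its $\equiv_T$-class depends only on its length.
\end{proof}

\subsection{Gluing and merging segments}

Let $A\subseteq V$, and let $y,z\in V\setminus A$ be distinct points with
\begin{equation}\label{eq:asymmetric}
(y,z)\not\equiv_A(z,y).
\end{equation}
For distinct $u,v\in V\setminus A$, write $u\prec v$ if $(u,v)\equiv_A(y,z)$. Define
\[
[y,z]_A=\{y,z\}\cup\{u\in V\setminus(A\cup\{y,z\})\mid u\prec z\text{ and }u\not\prec y\},
\]
and equip this set with the relation $\prec$. No segment enters this definition, so it can be used to compare segments of different restrictions of $R$. The next two results are proved in the Appendix.

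\begin{lem}\label{lem:gluing}
Assume \eqref{eq:asymmetric}.
\begin{enumerate}
\item Let $A\subseteq U\subseteq V$, and let $P$ be a segment of $R[U]$ that is disjoint from $A$ and contains $y,z$ with $y<z$. Then the closed interval of $P$ from $y$ to $z$ equals $[y,z]_A\cap U$, and its order is $\prec$.
\item Let $C\subseteq V$ be finite with $|C|\ge r$. Suppose that for every $W\subseteq V$ with $|W|\le r+1$ there are a set $U\supseteq A\cup W$ and a segment of $R[U]$ that is disjoint from $A$, contains $C$, begins with $y$, and ends with $z$. Then $[y,z]_A$ is a segment of $R$ containing $C$.
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:merging}
Let $P$ and $Q$ be segments of a finite structure $R$ with $|P\cap Q|\ge5r$. Then $Q\setminus P$ can be split into two ordered sets $Q^-$ and $Q^+$, possibly empty, such that $Q^-+P+Q^+$ is a segment of $R$.
\end{prop}

The orders of $P$ and $Q$ need not be equal or opposite on $P\cap Q$. For instance, every arc of a cyclic order is a segment, and two arcs may overlap at both ends. The possible orders on one indiscernible set were studied by Frasnay \cite{Fy65} and by Hodges, Lachlan and Shelah \cite{HLS77}. Proposition~\ref{prop:merging} is in the same spirit, but needs no classification.

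\section{Long segments}\label{sec:long}

Here we prove the threshold theorem for a class that is already known to contain a long segment.

\begin{thm}\label{thm:long}
Let $R$ be a finite structure and let $B$ be a class of $\simeq_{\le13r}$. If $B$ contains a segment of $R$ with more than $9r$ elements, then $B$, suitably ordered, is a segment of $R$.
\end{thm}

We will prolong the given segment at one of its ends. The following example shows what has to be taken into account.

\begin{ex}
Let $V=[n]$ with $n$ large. In each case below, $V$ is a segment in its natural order.
\begin{enumerate}
\item Let $R$ be the natural order and $P=[m]$, where $2\le m\le n-2$. Then $P+n$ is not a segment. Any segment containing $P$ and $n$ contains all the points in between, and there may be arbitrarily many.
\item Let $R$ be the cyclic order. An arc can be prolonged to a given point from either end.
\item Let $R$ consist of the triples $(u,v,w)$ of distinct points with $u<v$ and $u<w$. Exchanging $n-1$ and $n$ is an automorphism, so either point can be appended to $[n-2]$.
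\end{enumerate}
\end{ex}

The three lemmas of this section share the following setting.

\begin{assm}\label{assm:long}
The structure $R$ is finite, $B$ is a class of $\simeq_{\le13r}$, the set $P\subseteq B$ is a segment with $|P|>9r$, and $x\in B\setminus P$. We use the notation of Construction~\ref{cons:chain}; in particular, $E=V\setminus P$.
\end{assm}

Let $S\subseteq E$. An \emph{extension in $S$} is a pair $(J^-,J^+)$ of disjoint ordered subsets of $S$ such that $J^-+P+J^+$ is a segment of $R[S\cup P]$. By Proposition~\ref{prop:deletion}, for each $n\ge r$ this is equivalent to $J^-+[n]+J^+$ being a segment of $R_n(S)$. We call $J$ a \emph{right extension} if $(\emptyset,J)$ is an extension, and a \emph{left extension} if $(J,\emptyset)$ is one.

If $(J^-,J^+)$ is an extension, then $J^-$ is a left extension and $J^+$ is a right extension. An initial interval of a right extension is a right extension. For $S'\subseteq S$, intersecting an extension in $S$ with $S'$ gives an extension in $S'$.

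We begin by comparing two consecutive members of the chain.

\begin{lem}\label{lem:local}
Under Assumption~\ref{assm:long}, let $x\in S\subseteq E$ with $|S|\le4r+1$. Then $x$ belongs to a left or a right extension in $S$.
\end{lem}

\begin{proof}
Put $n=9r$ and $S'=S\setminus\{x\}$. The point $n+1$ of $P$ lies in $B$, and $|S'\sqcup[n]|\le13r$. Therefore
\begin{equation}\label{eq:consecutive}
R_n(S)\cong R_{n+1}(S').
\end{equation}
Let $e$ be the largest value of $|J^-|+|J^+|$ for an extension in $S'$. Then $R_{n+1}(S')$ has a segment with $n+1+e$ elements. By \eqref{eq:consecutive}, $R_n(S)$ has a segment $Q$ of the same size, and
\[
|Q\cap[n]|\ge n+1-|S|\ge5r.
\]
Apply Proposition~\ref{prop:merging} to the segments $[n]$ and $Q$ of $R_n(S)$. It gives an extension $(Q^-,Q^+)$ in $S$ with
\[
|Q^-|+|Q^+|=|Q\setminus[n]|\ge e+1.
\]
By the choice of $e$, this is not an extension in $S'$. Hence $x\in Q^-\cup Q^+$.
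\end{proof}

Two disjoint right extensions force a symmetry.

\begin{lem}\label{lem:cycle}
Under Assumption~\ref{assm:long}, let $\{w\}$ and $J=\{j_1<\dots<j_t\}$ be disjoint right extensions in $S\subseteq E$. Then the cycle
\[
w\mapsto j_1\mapsto\dots\mapsto j_t\mapsto w,
\]
extended by the identity, is an automorphism of $R[S\cup P]$.
\end{lem}

\begin{proof}
Work in $R[S\cup P]$. Applying Proposition~\ref{prop:deletion} with $C=P$ to the segments $P+w$ and $P+J$, we see that $P+w+J$ and $P+J+w$ are both segments. Let $T$ be their common complement. The permutation $g$ in the statement fixes $T$ and maps the first segment increasingly onto the second. If $\bar u$ is an increasing tuple of length at most $r$ in the first, then $\bar u$ and $g(\bar u)$ are $\equiv_T$-equivalent to the same increasing tuple in $P$. By locality, $g$ is an automorphism.
\end{proof}

The central step passes from extensions in small sets to an extension in $E$. The resulting extension is not claimed to contain $x$.

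\begin{lem}\label{lem:global}
Under Assumption~\ref{assm:long}, suppose that $x$ belongs to a right extension in $S$ whenever $x\in S\subseteq E$ and $|S|\le2r+1$. Then there is a nonempty right extension in $E$.
\end{lem}

\begin{proof}
We may assume that $P+x$ is not a segment of $R$. By locality, two increasing tuples of equal length in $P+x$ are then inequivalent over a set of at most $r-1$ points of $E\setminus\{x\}$. So there is $S_0\subseteq E$, with $x\in S_0$ and $|S_0|\le r$, such that
\begin{equation}\label{eq:not-extension}
\{x\}\text{ is not a right extension in }S_0.
\end{equation}
Choose a right extension $J$ in $S_0$ that contains $x$ and is as short as possible. Its last element is $x$, and $|J|\ge2$ by \eqref{eq:not-extension}. Let $v$ be its first element, and put $A_0=S_0\setminus J$.

\begin{claim}\label{cl:test}
There is a test of the form $(p,0)$ for $P+J$ over $A_0$.
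\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:test}]
Suppose not. Then exchanging the last two entries of an increasing tuple in $P+J$, of length between $2$ and $r$, preserves its $\equiv_{A_0}$-class. Let $\widetilde J$ be obtained from $J$ by exchanging its last two elements. An increasing tuple in $P+\widetilde J$ is either increasing in $P+J$, or becomes so when its last two entries are exchanged. Hence $\widetilde J$ is a right extension in $S_0$. Removing its last element leaves a right extension that contains $x$ and is shorter than $J$, a contradiction.
\end{proof}

Let $\bar a$ consist of the first $p$ elements of $P$, and set
\[
A=A_0\cup\bar a,\qquad C=P\setminus\bar a.
\]
Then $|C|\ge r$, and Claim~\ref{cl:test} gives
\begin{equation}\label{eq:compare}
(u,u')\not\equiv_A(u',u)\quad\text{for all distinct }u,u'\in C\cup J.
\end{equation}

\begin{claim}\label{cl:first}
Every nonempty right extension in $S_0$ begins with $v$.
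\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:first}]
Otherwise $\{w\}$ is a right extension in $S_0$ for some $w\ne v$.

\smallskip
\emph{Case 1: $w\notin J$.} Lemma~\ref{lem:cycle}, applied to $\{w\}$ and $J$, gives an automorphism of $R[S_0\cup P]$ that fixes $P$ pointwise and sends $x$ to $w$. Its inverse maps the segment $P+w$ onto $P+x$. This contradicts \eqref{eq:not-extension}.

\smallskip
\emph{Case 2: $w\in J$.} Lemma~\ref{lem:cycle}, applied to $\{w\}$ and $\{v\}$, shows that the transposition of $v$ and $w$ is an automorphism of $R[S_0\cup P]$. It fixes $A$ pointwise, which contradicts \eqref{eq:compare}.
\end{proof}

Let $y$ be the first element of $C$. By \eqref{eq:compare}, the set $K=[y,v]_A$ is defined. We verify the hypothesis of Lemma~\ref{lem:gluing}(ii). Given $W\subseteq V$ with $|W|\le r+1$, put
\[
S=S_0\cup(W\setminus P),\qquad U=S\cup P.
\]
Then $U\supseteq A\cup W$ and $|S|\le2r+1$, so $x$ belongs to a right extension $J_S$ in $S$. The set $J_S\cap S_0$ is a right extension in $S_0$ containing $x$, and it begins with $v$ by Claim~\ref{cl:first}. Let $J'_S$ be the initial interval of $J_S$ that ends with $v$. It meets $S_0$ only in $v$, so it is disjoint from $A$. Thus $C+J'_S$ is a segment of $R[U]$ that is disjoint from $A$, contains $C$, begins with $y$, and ends with $v$.

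By Lemma~\ref{lem:gluing}, $K$ is a segment of $R$, and $K\cap U=C+J'_S$ as ordered sets for each $U$ as above. These sets $U$ cover $V$, so $K=C+J^*$ for an ordered set $J^*\subseteq E$ containing $v$. In particular, $C+J^*$ is a segment of $R\setminus\bar a$. By Proposition~\ref{prop:deletion}, $P+J^*$ is a segment of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $P\subseteq B$ be a segment of maximum size, and suppose that there is a point $x\in B\setminus P$. Then Assumption~\ref{assm:long} holds.

Suppose that $S_1,S_2\subseteq E$ both contain $x$ and have at most $2r+1$ elements, and that $x$ belongs to no left extension in $S_1$ and to no right extension in $S_2$. Then $x$ belongs to neither kind of extension in $S_1\cup S_2$. Since $|S_1\cup S_2|\le4r+1$, this contradicts Lemma~\ref{lem:local}.

Reversing $P$ exchanges left and right extensions, so we may assume that the hypothesis of Lemma~\ref{lem:global} holds. That lemma gives a segment properly containing $P$. It lies in $B$ by Lemma~\ref{lem:basic}(ii), contrary to the choice of $P$. Hence $P=B$.
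\end{proof}

\section{Monomorphic components}\label{sec:components}

We now replace the hypothesis of Theorem~\ref{thm:long} by a bound on the size of the class.

\begin{thm}\label{thm:threshold}
There is an integer $N=N(r)$ such that, in every structure $R$ of arity at most $r$, each class of $\simeq_{\le13r}$ with at least $N$ elements is a monomorphic component and can be ordered as a segment. In particular,
\begin{equation}\label{eq:counts}
c_{13r}(R)\le c(R)\le N\cdot c_{13r}(R).
\end{equation}
\end{thm}

The threshold has the right order of magnitude, and the size condition cannot be removed.

\begin{ex}\label{ex:matching}
Let $R$ be the $r$-uniform hypergraph on $[r]\times\N$ with edges $[r]\times\{t\}$ for $t\in\N$. A set of at most $r-1$ points contains no edge, so $c_{r-2}(R)=1$. If $x$ and $y$ lie in different edges, then the other $r-1$ points of the edge through $x$ distinguish $x$ from $y$. Hence $c(R)$ is infinite. So both assertions of Theorem~\ref{thm:threshold} fail if $13r$ is replaced by $r-2$.
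\end{ex}

\begin{rem}\label{rem:small}
Pouzet \cite{Po79} showed that for every $k$ there are nonisomorphic ternary relations $\tau_0,\tau_1$ on a finite set $E$ whose restrictions to each subset of at most $k$ elements are isomorphic. Add two points $x_0,x_1$, and let $R$ have the unary relation $\{x_0,x_1\}$ and the $4$-ary relation $(\{x_0\}\times\tau_0)\cup(\{x_1\}\times\tau_1)$. Then $\{x_0,x_1\}$ is a class of $\simeq_{\le k}$, but $E$ distinguishes its two points. The link between these equivalences and reconstruction is due to Oudrar and Pouzet \cite{OP23}.
\end{rem}

To apply Theorem~\ref{thm:long}, we must find a long segment in a large class. Ramsey's theorem does not give one directly, because the complement of the class may be much larger than the class. It does give the following local statement.

\begin{lem}\label{lem:small-sets}
For every $s$ there is an integer $N_0(r,s)$ with the following property. If $B$ is a class of $\simeq_{\le13r}$ in a structure $R$ with $|B|\ge N_0(r,s)$, and $S\subseteq V$ has at most $s$ elements, then $B\cap S$ is contained in a segment of $R[S]$.
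\end{lem}

\begin{proof}
Suppose that the conclusion fails for $S$. There are at most $(s+1)!$ ordered subsets of $S$ containing $B\cap S$. For each of them, choose a relation showing that it is not a segment of $R[S]$, and discard all relations not chosen. The elements of $B$ remain pairwise equivalent, and the conclusion still fails.

The number of $\equiv_S$-classes of tuples of length at most $r$ is now bounded in terms of $r$ and $s$. Order $B\setminus S$ arbitrarily. If $N_0(r,s)$ is large enough, Ramsey's theorem, applied for each length up to $r$, gives a set $P\subseteq B\setminus S$ of $9r+1$ elements that is indiscernible over $S$. Thus $P$ is a segment of $R[S\cup P]$. In this finite structure, the $\simeq_{\le13r}$-class containing $P$ also contains $B\cap S$, and it is a segment by Theorem~\ref{thm:long}. Its intersection with $S$ is a segment of $R[S]$ containing $B\cap S$, a contradiction.
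\end{proof}

Set
\[
s=11r+(r+1)\cdot(10r)!\qquad\text{and}\qquad N=\max\{10r,N_0(r,s)\}.
\]

\begin{lem}\label{lem:seed}
Every class $B$ of $\simeq_{\le13r}$ with $|B|\ge N$ contains a segment of $R$ with more than $9r$ elements.
\end{lem}

\begin{proof}
Fix $Z\subseteq B$ with $|Z|=10r$. If $Z$ is symmetric over $V\setminus Z$, then it is a segment in any order. Otherwise, by locality, there is a set $A_0\subseteq V\setminus Z$ with $|A_0|<r$ over which $Z$ is not symmetric. Choose it minimal under inclusion. For $W\subseteq V$, put $U_W=Z\cup A_0\cup W$.

\begin{claim}\label{cl:order}
There is a linear order on $Z$ such that, for every $W\subseteq V$ with $|W|\le r+1$, some segment $K_W$ of $R[U_W]$ contains $Z$ and induces this order on it.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:order}]
Otherwise choose, for each of the $(10r)!$ orders on $Z$, a set $W$ for which it fails. Let $S$ be the union of the corresponding sets $U_W$, so that $|S|\le s$. By Lemma~\ref{lem:small-sets}, some segment $K$ of $R[S]$ contains $Z$. Let $W$ be the set chosen for the order that $K$ induces on $Z$. Then $K\cap U_W$ is a segment of $R[U_W]$ inducing that order, a contradiction.
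\end{proof}

Give $Z$ this order.

\begin{claim}\label{cl:disjoint}
Each $K_W$ is disjoint from $A_0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:disjoint}]
If not, then $Z$ is symmetric over $A_1=A_0\setminus K_W$ by the minimality of $A_0$. Since $K_W$ is indiscernible over $A_1$, it is symmetric over $A_1$ by Lemma~\ref{lem:basic}(iii). Appending a fixed enumeration of $A_0\cap K_W$ to tuples in $Z$, we deduce that $Z$ is symmetric over $A_0$. This contradicts the choice of $A_0$.
\end{proof}

Taking $W=\emptyset$, we see that $Z$ is indiscernible over $A_0$. By Lemma~\ref{lem:basic}(iv), there is a test $(p,q)$ for $Z$ over $A_0$. Let $\bar a$ consist of the first $p$ and $\bar b$ of the last $q$ elements of $Z$, and set
\[
A=A_0\cup\bar a\cup\bar b,\qquad C=Z\setminus(\bar a\cup\bar b).
\]
Then $|C|\ge9r+2$. The first and last elements $y,z$ of $C$ satisfy \eqref{eq:asymmetric}. For each $W$ with $|W|\le r+1$, the closed interval of $K_W$ from $y$ to $z$ is a segment of $R[U_W]$ that contains $C$ and is disjoint from $A$. By Lemma~\ref{lem:gluing}(ii), $[y,z]_A$ is a segment of $R$ containing $C$. It lies in $B$ by Lemma~\ref{lem:basic}(ii).
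\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $B$ be a class of $\simeq_{\le13r}$ with $|B|\ge N$. If $R$ is finite, then $B$ is a segment by Lemma~\ref{lem:seed} and Theorem~\ref{thm:long}.

In general, fix $B_0\subseteq B$ with $|B_0|=N$. For each finite $U$ with $B_0\subseteq U\subseteq V$, let $X_U$ be the set of segments of $R[U]$ that contain $B\cap U$. The set $B\cap U$ lies in one $\simeq_{\le13r}$-class of $R[U]$, so $X_U$ is nonempty by the finite case. Under restriction, the sets $X_U$ form a directed inverse system of nonempty finite sets, and its limit is therefore nonempty. An element of the limit is an ordered set $K\supseteq B$ such that $K\cap U$ is a segment of $R[U]$ for all these $U$. By locality, $K$ is a segment of $R$, and $K=B$ by Lemma~\ref{lem:basic}(ii).

Thus $B$ is a monomorphic part. It is a component, because every component lies in one class of $\simeq_{\le13r}$. Each remaining class is a union of fewer than $N$ components, which gives \eqref{eq:counts}.
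\end{proof}

We have not tried to optimize the constant $13$, and our value of $N(r)$ is a Ramsey number. This leaves two quantitative questions.

\begin{prob}
What is the least threshold that can replace $13r$ in Theorem~\ref{thm:threshold}? Can $N(r)$ be taken polynomial in $r$?
\end{prob}

\section{Finite bases}\label{sec:bases}

From now on, $\mu$ is a finite signature of arity at most $r$, and all structures have signature $\mu$. Our aim in this section is to prove Conjecture~\ref{conj:main}.

Call an $\Inc$-invariant chain $\Mc$ with core $F$ and fiber $L$ \emph{separated} if $|F|+|L|\le13r+1$ and, for some $\ell\in L$, the points $(\ell,1)$ and $(\ell,2)$ are not $\simeq_{\le13r}$-equivalent in $M_2$. For example, the hypergraph of Example~\ref{ex:matching} is the limit of a separated chain with empty core and fiber $[r]$.

\begin{thm}\label{thm:basis}
Up to renaming the core and the fiber, there are finitely many separated chains. For a structure $R$, the following are equivalent:
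\begin{enumerate}
\item $R$ has no finite monomorphic decomposition;
\item $\simeq_{\le13r}$ has infinitely many classes on $R$;
\item the limit of some separated chain embeds in $R$.
\end{enumerate}
Consequently, $\Sc_\mu$ has a finite basis consisting of limits of separated chains.
\end{thm}

The passage from a threshold to a finite basis by Ramsey's theorem follows the method of \cite{BP10,OP23}. The next lemma carries it out without assuming an order.

\begin{lem}\label{lem:extraction}
If $c_{13r}(R)$ is infinite, then the limit of a separated chain embeds in $R$.
\end{lem}

\begin{proof}
Let $X_1$ be an infinite set of points in distinct classes. We construct infinite sets $X_1\supseteq X_2\supseteq\cdots$, points $y_t\in X_t$, and sets $W_t$ as follows. Given $X_t$, pick distinct $x,x'\in X_t$ and a set $W_t\subseteq V\setminus\{x,x'\}$ with $|W_t|\le13r$ and $R[W_t\cup\{x\}]\not\cong R[W_t\cup\{x'\}]$. As $\mu$ is finite, the isomorphism type of $R[W_t\cup\{u\}]$ is constant for $u$ in some infinite set
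\[
X_{t+1}\subseteq X_t\setminus(W_t\cup\{x,x'\}).
\]
At least one of $x,x'$ gives a different type; call it $y_t$. The points $y_t$ are distinct, $y_{t'}\notin W_t$ for $t'\ge t$, and
\begin{equation}\label{eq:separation}
R[W_t\cup\{y_t\}]\not\cong R[W_t\cup\{y_{t'}\}]\quad\text{for all }t<t'.
\end{equation}

List $\{y_t\}\cup W_t$ as a tuple $\bar w_t$ with first entry $y_t$. After passing to a subsequence, the tuples have the same length, and each coordinate is either constant or injective as a function of $t$. Let $F$ be the set of values of the constant coordinates, and let $L$ be the set of the other coordinates. Then $|F|+|L|\le13r+1$, and the first coordinate belongs to $L$.

Each point occurs as an $L$-entry of only finitely many tuples. So, after passing to a subsequence again, the sets of $L$-entries of different tuples are disjoint. The union of the tuples is then identified with $F\sqcup(L\times\N)$. By Lemma~\ref{lem:chains}(ii), a further subsequence induces the limit of an $\Inc$-invariant chain. This chain is separated by \eqref{eq:separation}.
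\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
A separated chain is determined by $M_r$, by Lemma~\ref{lem:chains}(i), and $M_r$ has at most $r(13r+1)$ points. Since $\mu$ is finite, there are finitely many such chains.

The implication (i)$\Rightarrow$(ii) follows from \eqref{eq:counts}, and (ii)$\Rightarrow$(iii) is Lemma~\ref{lem:extraction}.

For (iii)$\Rightarrow$(i), let $\Mc$ be separated, with $\ell$ as in the definition. For $t<t'$, the restriction of $M_\infty$ to $F\sqcup(L\times\{t,t'\})$ is a copy of $M_2$. Hence $(\ell,t)$ and $(\ell,t')$ lie in different components of any structure that contains this restriction. Thus every structure containing $M_\infty$ has infinitely many components. We also obtain
\begin{equation}\label{eq:growth}
c(M_n)\ge n\quad\text{for all }n\ge1.
\end{equation}

In particular, the limits of the separated chains belong to $\Sc_\mu$. They form a finite set, quasi-ordered by embeddability. Choose one structure from each minimal class of mutually embeddable limits. The chosen structures form a basis.
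\end{proof}

The same conclusion holds when infinite components are counted.

\begin{cor}\label{cor:dimension}
For each $d\ge1$, the class of structures that have infinitely many components or at least $d$ infinite components has a finite basis.
\end{cor}

\begin{proof}
Structures with infinitely many components are covered by Theorem~\ref{thm:basis}. Suppose that $R$ has distinct infinite components $B_1,\dots,B_d$. By Theorem~\ref{thm:threshold}, each $B_i$ is a whole class of $\simeq_{\le13r}$. Choose $x_i\in B_i$, and let $F$ consist of the points $x_i$ together with a distinguishing set of at most $13r$ points for each pair of them. Thus $|F|\le d+13r\binom d2$.

Choose an infinite sequence of distinct points in each $B_i\setminus F$, and apply Lemma~\ref{lem:chains}(ii) with $L=[d]$. We obtain a limit $M_\infty$ with core $F$ inside $R$. The trace of each $B_i$ on $M_\infty$ is an infinite monomorphic part containing $x_i$, and the points $x_i$ remain inequivalent. So $M_\infty$ has $d$ infinite components. By Lemma~\ref{lem:chains}(i), only finitely many limits arise in this way. Add them to the limits of separated chains and select minimal ones as before.
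\end{proof}

\section{Hereditary classes}\label{sec:hereditary}

A class $\Cc$ of finite structures is \emph{hereditary} if it is closed under isomorphisms and restrictions. We call it \emph{unbounded} if $c(R)$ takes arbitrarily large values on $\Cc$. Oudrar and Pouzet \cite{OP23} showed that every unbounded hereditary class contains a minimal one. The following theorem shows that the minimal classes are finite in number.

\begin{thm}\label{thm:hereditary}
A hereditary class is unbounded if and only if it contains all members of some separated chain. Moreover:
\begin{enumerate}
\item There are finitely many minimal unbounded hereditary classes, and every unbounded hereditary class contains one of them.
\item There is an algorithm that, given $\mu$ and finite structures $H_1,\dots,H_m$, decides whether the class of finite structures in which no $H_i$ embeds is unbounded.
\end{enumerate}
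\end{thm}

We first derive a finite form of Theorem~\ref{thm:basis}. This is where the uniform bound $N(r)$ is needed.

\begin{lem}\label{lem:finite-form}
For every $n$ there is an integer $b$ such that each structure $R$ with $c(R)\ge b$ contains a copy of $M_n$ for some separated chain $\Mc$.
\end{lem}

\begin{proof}
Suppose not. By \eqref{eq:counts}, there are structures with $c_{13r}$ arbitrarily large that contain none of the finitely many structures $M_n$. Since $\mu$ is finite, omitting these structures is a first-order property, and $\simeq_{\le13r}$ is defined by a first-order formula. By the compactness theorem, some structure with $c_{13r}$ infinite omits all of them. This contradicts Lemma~\ref{lem:extraction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hereditary}]
A class containing all members of a separated chain is unbounded by \eqref{eq:growth}. Conversely, suppose that the hereditary class $\Cc$ omits a member of each separated chain. There are finitely many such chains, so for some $n$ it omits the $n$-th member of each. By Lemma~\ref{lem:finite-form}, $c(R)$ is bounded on $\Cc$.

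(i) For each separated chain, the finite structures embeddable in its limit form an unbounded hereditary class. Every unbounded hereditary class contains one of these finitely many classes. The minimal ones among them are therefore exactly the minimal unbounded classes.

(ii) The condition in Lemma~\ref{lem:chains}(i) and the definition of a separated chain are finite checks on $M_r$. So all separated chains can be listed, and each $M_n$ can be computed. A structure with at most $h$ points, where $h\ge1$, embeds in $M_\infty$ if and only if it embeds in $M_h$. Take $h\ge1$ at least as large as the size of every $H_i$. The given class is unbounded if and only if there is a separated chain such that no $H_i$ embeds in $M_h$.
\end{proof}

\section{Appendix}

It remains to prove Lemma~\ref{lem:gluing} and Proposition~\ref{prop:merging}. The arguments use only Section~\ref{sec:pre} and Proposition~\ref{prop:deletion}.

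\begin{proof}[Proof of Lemma~\ref{lem:gluing}]
(i) The set $P$ is indiscernible over $A$. So an increasing pair in $P$ is $\equiv_A$-equivalent to $(y,z)$, and a decreasing pair is $\equiv_A$-equivalent to $(z,y)$. By \eqref{eq:asymmetric}, the order of $P$ coincides with $\prec$. Hence $[y,z]_A\cap P$ is the closed interval of $P$ from $y$ to $z$.

Now let $u\in U\setminus(P\cup A)$. Since $P$ is indiscernible over $A\cup\{u\}$, we have $(u,y)\equiv_A(u,z)$. Thus $u\prec y$ if and only if $u\prec z$, and so $u\notin[y,z]_A$.

(ii) Put $K=[y,z]_A$. By (i), each segment in the hypothesis equals $K\cap U$, ordered by $\prec$. In particular, $C\subseteq K$. Since $r+1\ge3$, any three points of $K$ lie in one of these segments. Therefore $\prec$ is a linear order on $K$.

Let $\bar u$ be an increasing tuple of length $j\le r$ in $K$, and let $\bar c$ consist of the first $j$ elements of $C$. It suffices to show that the map $f$ sending $\bar u$ to $\bar c$ and fixing $V\setminus K$ is a local isomorphism. Let $W$ be a subset of its domain with $|W|\le r$, and take the corresponding set $U$. The restriction of $f$ to $W$ maps $W\cap K$ increasingly into $C\subseteq K\cap U$ and fixes $W\setminus K\subseteq U\setminus K$. It is a local isomorphism, because $K\cap U$ is a segment of $R[U]$. By locality, so is $f$.
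\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:merging}]
Put $D=P\cap Q$ and $T=V\setminus(P\cup Q)$.

\smallskip
\emph{Case 1: $D$ is symmetric over $T$.}
By Lemma~\ref{lem:basic}(iii), $Q$ is symmetric over $T$. It follows that $D$ is symmetric over $T\cup(Q\setminus P)=V\setminus P$. By the same lemma, $P$ is symmetric over $V\setminus P$. Likewise, $Q$ is symmetric over $V\setminus Q$. So every permutation of $P$ and every permutation of $Q$, extended by the identity, is an automorphism of $R$. As $D\ne\emptyset$, these permutations generate the symmetric group of $P\cup Q$. Hence $P\cup Q$ is a segment in any order, and any splitting of $Q\setminus P$ will do.

\smallskip
\emph{Case 2: $D$ is not symmetric over $T$.}
Then $P$ is not symmetric over $T$, so there is a test $(p,q)$ for $P$ over $T$. In the order of $P$, write
\[
D=D^-+D^0+D^+\quad\text{with }|D^-|=2p\text{ and }|D^+|=2q.
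\]
Then $|D^0|\ge5r-2(r-2)\ge3r$.

Now use the order of $Q$. Cut $Q$ at a place with $p$ elements of $D^-$ on each side, and at a place with $q$ elements of $D^+$ on each side. This divides $Q$ into at most three intervals. One of them, say $Q'$, contains at least $r$ elements of $D^0$. Since $Q'$ lies on one side of each cut, there are sets $\bar a\subseteq D^-\setminus Q'$ and $\bar b\subseteq D^+\setminus Q'$ with $|\bar a|=p$ and $|\bar b|=q$. Put $A=T\cup\bar a\cup\bar b$.

Let $P'$ be the interval of $P$ consisting of the points after all of $\bar a$ and before all of $\bar b$. Then $D^0\subseteq P'$, and both $P'$ and $Q'$ are segments of $R$ disjoint from $A$. Let $y$ and $z$ be the first and last elements of $Q'\cap D^0$ in the order of $P$. They satisfy \eqref{eq:asymmetric}, because $(p,q)$ is a test. After reversing $Q$ if necessary, $y$ also precedes $z$ in $Q$.

Apply Lemma~\ref{lem:gluing}(i), with $U=V$, to $P'$ and to $Q'$. It shows that $C=[y,z]_A$ is an interval of both $P$ and $Q$, and that the two orders agree on it. Since $C\supseteq Q'\cap D^0$, we have $|C|\ge r$. Let $Q^-$ and $Q^+$ consist of the elements of $Q\setminus P$ that lie before and after $C$ in $Q$, respectively. Then
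\[
Q^-+C+Q^+=Q\setminus(P\setminus C)
\]
is a segment of $R\setminus(P\setminus C)$. By Proposition~\ref{prop:deletion}, $Q^-+P+Q^+$ is a segment of $R$.
\end{proof}

\end{document}
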